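\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\W{{\mathbb W}}
\def\L{{\mathcal L}}
\def\s{{\mathcal S}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\Q{{\mathcal Q}}
\def\J{{\mathcal J}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}

\title[The weights for generalized Carleson embeddings]{The Exact Class of Weights for Generalized Carleson Embeddings into Outer Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $2<q<\infty$ we determine all weights $w$ such that the continuous wave packet transform maps $L^q(\R,w)$ into the weighted outer $L^q$ space of Do and Lewers. The embedding holds if and only if, for some $r<q$, the weight satisfies an $L^r$ Hausdorff--Young inequality uniformly over intervals. In particular, the known sufficient condition $\A_{q/2}$ improves to $\A_{q-1}$, and no larger Muckenhoupt class is sufficient. We also prove a localized embedding, and show that the weak $L^2$ endpoint holds exactly for $\A_1$ weights.
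\end{abstract}

\maketitle

\section{Introduction}

Time-frequency analysis grew out of the proofs by Carleson \cite{carleson} and Fefferman \cite{fefferman} that Fourier series of $L^2$ functions converge almost everywhere, and out of the work of Lacey and Thiele \cite{lt} on the bilinear Hilbert transform. Do and Thiele \cite{dt} divided arguments of this kind into two steps. An outer H\"older inequality bounds a multilinear form by a product of outer $L^p$ norms. Each factor is then controlled by a \emph{generalized Carleson embedding}
$$\|F(f)\|_{\L^q(X,\sigma,\s)}\le C\|f\|_{L^q(\R)},$$
where $F(f)$ represents $f$ on the space $X$ of symmetries of the problem.

For the wave packet transform, this embedding is proved in \cite{dt} for $q>2$, with a weak type estimate at $q=2$. Di Plinio and Ou \cite{dpo} treated $f\in L^p$ with $1<p<2$. They obtained an outer $L^q$ bound for $q>p'$ after removing an exceptional set. Uraltsev \cite{uraltsev} recast their result in iterated outer spaces, and Di Plinio and Fragkos \cite{dpf} obtained a quantitative version near $p=1$. Such localized embeddings lead to sparse bounds, and so to weighted estimates, for the bilinear Hilbert transform \cite{cdpo} and the variational Carleson operator \cite{dpdu}.

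In those papers the outer measure carries no weight. Do and Lewers \cite{dl}, building on the weighted phase plane analysis of Do and Lacey \cite{dolacey}, introduced outer measure spaces which depend on a weight $w$. They proved the embedding of $L^q(w)$ for $q>2$ and $w\in\A_{q/2}$, and asked whether a localized version holds. We know of no later enlargement of this class of weights. The purpose of this paper is to find the exact class, and to answer their question.

\subsection{Continuous Wave Packet Transform and Main Results}
Let $X=\R\times\R\times\R_+$. Fix a nonzero Schwartz function $\phi$ whose Fourier transform is supported in a small neighborhood of the origin. The wave packet transform of $f$ is
$$P(f)(y,\eta,t)=\int_\R f(x)e^{i\eta(y-x)}\frac1t\phi\Big(\frac{y-x}t\Big)\,dx,\qquad (y,\eta,t)\in X.$$
We write $\L^q(w)=\L^q(X,\sigma^w,\s^w)$ for the outer space of \cite{dl}, which is recalled in Section~\ref{s.outer}.

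Our characterization uses Fourier series on intervals. For a bounded interval $I$ and $1<q<\infty$ put
$$[f]_{q,I}=\Big(\sum_{k\in\Z}\Big|\frac1{|I|}\int_If(x)e^{-2\pi ikx/|I|}\,dx\Big|^q\Big)^{1/q},\qquad \M_qf(x)=\sup_{I\ni x}\,[f]_{q,I},$$
the supremum being over open intervals.

\begin{definition}
Let $2\le r<\infty$. A weight $w$ belongs to $\F_r$ if there is a constant $C$ such that
\begin{equation}\label{e.Fr}
[f]_{r,I}\le C\Big(\frac1{w(I)}\int_I|f|^rw\Big)^{1/r}
\end{equation}
for all bounded intervals $I$ and all bounded $f$.
\end{definition}

If only the term $k=0$ is kept, \eqref{e.Fr} becomes the $\A_r$ condition. On the other hand, the Hausdorff--Young inequality bounds $[f]_{r,I}$ by the $L^{r'}$ average of $f$, and $r/r'=r-1$. Hence
\begin{equation}\label{e.incl}
\A_{r-1}\subset\F_r\subset\A_r.
\end{equation}

\begin{theorem}\label{t.main}
Let $2<q<\infty$ and let $w$ be any weight. The following are equivalent.
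\begin{enumerate}
\item[(a)] For all bounded, compactly supported $f$,
\begin{equation}\label{e.embed}
\|P(f)\|_{\L^q(w)}\lesssim\|f\|_{L^q(w)}.
\end{equation}
\item[(b)] $\M_q$ is bounded on $L^q(w)$.
\item[(c)] $w\in\F_r$ for some $2\le r<q$.
\end{enumerate}
In this case \eqref{e.embed} holds for all $f\in L^q(w)$.
\end{theorem}

Let $\W_q$ be the class of these weights. Its position in the Muckenhoupt scale is as follows.

\begin{corollary}\label{c.scale}
For $2<q<\infty$ we have $\A_{q-1}\subset\W_q\subset\A_q$, and both indices are optimal:
\begin{enumerate}
\item[(i)] $|x|^a\in\W_q$ if and only if $-1<a<q-2$;
\item[(ii)] for every $1<s<q$, the class $\W_q$ contains a weight outside $\A_s$.
\end{enumerate}
\end{corollary}

Since $q-1>q/2$, this strictly improves \cite[Theorem 1]{dl} for every $q>2$. It also shows that no $\A_s$ condition characterizes the embedding. The index $q-1$ could be anticipated from \cite{dpo} and \cite{dpdu}: the latter paper bounds the $q$-variational Carleson operator on $L^q(w)$ for $w\in\A_{q-1}$. The more delicate point in Theorem~\ref{t.main} is that the embedding at $q$ forces \eqref{e.Fr} at a smaller exponent.

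Sufficiency comes from a two-sided description of the outer norm. For open $\Omega\subset\R$ let $\widehat\Omega=\{(y,\eta,t):(y-t,y+t)\subset\Omega\}$.

\begin{theorem}\label{t.equiv}
Let $2<q<\infty$ and $w\in\A_\infty$. Then
\begin{equation}\label{e.equiv}
\|P(f)\|_{\L^q(w)}\sim\|\M_qf\|_{L^q(w)}.
\end{equation}
Moreover, if $0<\Lambda\le\infty$ and $\Omega$ is an open set containing $\{\M_qf>\Lambda\}$, then
\begin{equation}\label{e.local}
\|P(f)1_{X\setminus\widehat\Omega}\|_{\L^q(w)}\lesssim\|\min(\M_qf,\Lambda)\|_{L^q(w)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{c.local}
Let $2<q<\infty$, $q'\le p<q$ and $w\in\A_{p/q'}$. Given $f\in L^p(w)$ and $\Lambda>0$, let $\Omega=\{M_{q'}f>\Lambda\}$. Then
$$w(\Omega)\lesssim\Lambda^{-p}\|f\|_{L^p(w)}^p,\qquad \|P(f)1_{X\setminus\widehat\Omega}\|_{\L^q(w)}^q\lesssim\Lambda^{q-p}\|f\|_{L^p(w)}^p.$$
\end{corollary}

This is the localized embedding asked for in \cite{dl}. Even for $w=1$ it goes beyond \cite[Theorem 1]{dpo}, since it includes the endpoint $q=p'$. Our last result treats the exponent $q=2$.

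\begin{theorem}\label{t.end}
The estimate $\|P(f)\|_{\L^{2,\infty}(w)}\lesssim\|f\|_{L^2(w)}$ holds if and only if $w\in\A_1$.
\end{theorem}

In contrast, the conjectured $L^2(w)$ bound for Rubio de Francia's square function with $w\in\A_1$ was recently disproved \cite{ss,krol}. We do not characterize the weak type embedding for $q>2$, and we do not seek the best dependence of the constants on $w$.

\subsection{Structure of Paper}
Section~\ref{s.outer} recalls the outer measure spaces and bounds weighted super level measures by unweighted ones. Section~\ref{s.local} compares $P(f)$ with the quantities $[f]_{q,I}$ and proves a tail estimate. Theorems~\ref{t.equiv} and \ref{t.end} are deduced in Section~\ref{s.equiv}. Section~\ref{s.main} proves Theorem~\ref{t.main} and Corollary~\ref{c.scale}.

\subsection{Notation}
An interval $I$ has center $c_I$, and $aI$ is its concentric dilate. We write $B(y,t)=(y-t,y+t)$, and $\D$ is the standard grid of half-open dyadic intervals. The Fourier transform is $\widehat f(\zeta)=\int e^{-i\zeta x}f(x)\,dx$. The uncentered maximal function is $M$, and $M_pf=(M|f|^p)^{1/p}$. We always assume $(1+|x|)^{-n}f\in L^1$ for some $n$, so that $P(f)$ is defined. This is automatic if $f\in L^p(w)$ with $w\in\A_p$.

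A weight is locally integrable and positive almost everywhere. We put $w_I=w(I)/|I|$ and $\<H\>_I^w=w(I)^{-1}\int_IHw$. Standard facts on $\A_p$ weights, for which see \cite[Chapter 7]{grafakos}, are used freely. Implicit constants may depend on the exponents, $\phi$, the tent parameters and the weight.

\section{Outer $L^p$ Spaces}\label{s.outer}

\subsection{Outer $L^p$ Spaces over $X$}
We follow \cite{dl}. Fix $C_1,C_2>0$ and a sufficiently small $0<b<\min(C_1,C_2)$, and assume that $\widehat\phi$ is supported in $(-2^{-8}b,2^{-8}b)$. The \emph{tent} with interval $I_T=B(x,s)$ and frequency $\xi$ is
$$T=T(x,\xi,s)=\{(y,\eta,t):t<s,\ |y-x|<s-t,\ -C_1<t(\eta-\xi)<C_2\}.$$
Its \emph{core} $T^b$ is the part where $t|\eta-\xi|\le b$, and its \emph{lacunary part} is $T^\ell=T\setminus T^b$. Let $\mu^w$ be the outer measure generated by countable covers from the pre-measure $\sigma^w(T)=w(I_T)$. The size of a Borel function $F$ on $T$ is
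$$\s^w(F)(T)=\Big(\frac1{w(I_T)}\int_{T^\ell}|F(y,\eta,t)|^2w(B(y,t))\,dy\,d\eta\,\frac{dt}t\Big)^{1/2}+\sup_{T^b}|F|.$$
The super level measure and the outer quasi-norms are
\begin{gather*}
\mu^w(\s^w(F)>\lambda)=\inf\Big\{\mu^w(E):E\text{ Borel},\ \sup_T\s^w(F1_{X\setminus E})(T)\le\lambda\Big\},\\
\|F\|_{\L^q(w)}^q=\int_0^\infty q\lambda^{q-1}\mu^w(\s^w(F)>\lambda)\,d\lambda,\qquad
\|F\|_{\L^{q,\infty}(w)}^q=\sup_{\lambda>0}\lambda^q\mu^w(\s^w(F)>\lambda).
\end{gather*}
We omit $w$ from the notation when $w=1$.

\subsection{Properties of outer $L^p$ spaces}
Every point of $X$ lies in the core of some tent. Therefore
\begin{equation}\label{e.sup}
\mu^w(\{|F|>\lambda\})\le\mu^w(\s^w(F)>\lambda).
\end{equation}
The size is countably subadditive. Splitting $\lambda=\sum_{m\ge1}2^{-m}\lambda$ gives
\begin{equation}\label{e.sum}
\Big\|\sum_{m\ge1}F_m\Big\|_{\L^{2,\infty}}^2\le\sum_{m\ge1}4^m\|F_m\|_{\L^{2,\infty}}^2.
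\end{equation}
The only result of time-frequency analysis that we use is the unweighted embedding.

\begin{proposition}[{\cite[Theorem 5.1]{dt}}]\label{p.dt}
We have $\|P(f)\|_{\L^{2,\infty}}\lesssim\|f\|_2$ and $\sup_T\s(P(f))(T)\lesssim\|f\|_\infty$.
\end{proposition}

In \cite{dt} this is stated for a particular range of $C_1,C_2$. The same proof works in general: for the first bound one applies \cite[Lemmas 2 and 3]{dl} to the points and tents selected in \cite[Section 4.4]{dl} with $w=1$, and the second bound is in \cite[Section 4.3]{dl}.

\subsection{Removing the weight}
A countable family $\Q$ of intervals is \emph{sparse} if there are sets $E_Q\subset Q$ of bounded overlap with $|E_Q|\gtrsim|Q|$. If $u\in\A_\infty$ then $u(Q)\lesssim u(E_Q)$, so that
\begin{equation}\label{e.sparse}
\sum_{Q\in\Q}u(Q)\inf_QG\lesssim\int Gu\quad(G\ge0),\qquad\text{and in particular}\quad\sum_{Q\in\Q,\ Q\subset R}u(Q)\lesssim u(R)
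\end{equation}
for every interval $R$. The next lemma is the usual construction of principal intervals.

\begin{lemma}\label{l.corona}
Let $w\in\A_\infty$, and let $H\ge0$ with $Hw$ locally integrable. There is a sparse family $\Q\subset\D$ such that each $I\in\D$ lies in a member of $\Q$, and the smallest such member $\pi(I)$ satisfies
$$w_I\sim w_{\pi(I)},\qquad\<H\>_I^w\lesssim\<H\>_{\pi(I)}^w.$$
All constants depend only on $w$.
\end{lemma}

\begin{proof}
Start with the intervals $[0,2^n)$ and $[-2^n,0)$, $n\ge1$, and their dyadic children. This family is sparse. Its minimal elements partition $\R$, and every dyadic interval outside the family lies in one of them. Beginning with these minimal elements, add for each selected $Q$ the maximal dyadic $I\subset Q$ such that
$$w_I>Kw_Q,\qquad\text{or}\qquad w_I<w_Q/K,\qquad\text{or}\qquad\<H\>_I^w>K\<H\>_Q^w,$$
and iterate. The intervals of the first kind have total length at most $|Q|/K$. The others have total $w$-measure at most $2w(Q)/K$. As $w\in\A_\infty$, together they cover at most half of $Q$ when $K$ is large.
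\end{proof}

The boxes
$$W(I)=\{(y,\eta,t):y\in I,\ |I|/2\le t<|I|\},\qquad I\in\D,$$
partition $X$. On $W(I)$ the closure of $B(y,t)$ lies in the interior of $3I$. For $Q\in\Q$ let $W_Q$ be the union of the $W(I)$ with $\pi(I)=Q$.

\begin{lemma}\label{l.glue}
Let $w$ and $\Q$ be as in Lemma~\ref{l.corona}. Partition $\Q$ into families $\Q_\alpha$, suppose that $w_Q\le\beta_\alpha$ for $Q\in\Q_\alpha$, and put $X_\alpha=\bigcup_{Q\in\Q_\alpha}W_Q$. There is a constant $C$ such that for all Borel $F$ and $\lambda>0$,
$$\mu^w(\s^w(F)>C\lambda)\lesssim\sum_\alpha\beta_\alpha\,\mu(\s(F1_{X_\alpha})>\lambda).$$
\end{lemma}

\begin{proof}
Suppose a tent $T$ meets $W_Q$. Let $T_Q$ be the tent with the same frequency whose interval is the interior of $I_T\cap3Q$. Then $T\cap W_Q\subset T_Q$ and $T^\ell\cap W_Q\subset T_Q^\ell$. We claim that
\begin{equation}\label{e.TQ}
w(I_{T_Q})\sim w_Q|I_{T_Q}|,\qquad\sum_Q|I_{T_Q}|\lesssim|I_T|,\qquad\sum_Qw(I_{T_Q})\lesssim w(I_T),
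\end{equation}
where the sums are over those $Q$ for which $T$ meets $W_Q$.

Indeed, $T$ meets some $W(I)$ with $\pi(I)=Q$. Then $I$ meets $I_{T_Q}$ and $|I|\le|I_{T_Q}|\le3|Q|$. Every dyadic $I'$ with $I\subset I'\subset Q$ has $\pi(I')=Q$. Choosing $|I'|\sim|I_{T_Q}|$ and using doubling gives the first claim. In the two sums, the intervals $Q$ with $|Q|\le|I_T|$ lie in $3I_T$ and are handled by \eqref{e.sparse}. Any larger $Q$ equals $\pi(I')$ for a dyadic $I'$ which meets $I_T$ and has $|I_T|/2<|I'|\le|I_T|$. There are at most three such $Q$, so \eqref{e.TQ} follows.

Now take any Borel sets $E_\alpha\subset X_\alpha$ with $\sup_T\s(F1_{X_\alpha\setminus E_\alpha})(T)\le\lambda$. In a cover of $E_\alpha$ we may replace each $T$ by the tents $T_Q$, $Q\in\Q_\alpha$. By \eqref{e.TQ}, $\mu^w(E_\alpha)\lesssim\beta_\alpha\mu(E_\alpha)$. Let $G$ be the restriction of $F$ to the complement of $\bigcup_\alpha E_\alpha$. Then $|G|\le\lambda$ everywhere. Since $w(B(y,t))\sim w_Qt$ on $W_Q$, for every tent $T$ we have
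$$\int_{T^\ell}|G|^2w(B(y,t))\,dy\,d\eta\,\frac{dt}t\lesssim\sum_Qw_Q\int_{T_Q^\ell\cap W_Q}|G|^2\,dy\,d\eta\,dt\lesssim\lambda^2\sum_Qw_Q|I_{T_Q}|\lesssim\lambda^2w(I_T).$$
Thus $\s^w(G)(T)\le C\lambda$. Take the infimum over the sets $E_\alpha$.
\end{proof}

\section{Local Fourier estimates for the wave packet transform}\label{s.local}

Let $1<q<\infty$. The Plancherel--P\'olya theorem \cite{pp} gives
\begin{equation}\label{e.pp}
[f]_{q,I}\sim|I|^{-1/q'}\|\widehat{f1_I}\|_q.
\end{equation}
By M.~Riesz's theorem, $\|\widehat{h1_J}\|_q\lesssim\|\widehat h\|_q$ for all intervals $J$. Hence
\begin{equation}\label{e.sub}
[f]_{q,J}\lesssim(|I|/|J|)^{1/q'}[f]_{q,I}\qquad(J\subset I).
\end{equation}
For a function $\gamma$ write $\gamma_I(x)=\gamma((x-c_I)/|I|)$. Fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. If $\gamma$ is a Schwartz function with no zeros in $[-1,1]$, then $f1_I=1_I(\psi/\gamma)_If\gamma_I$. Young's inequality therefore gives
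\begin{equation}\label{e.window}
[f]_{q,I}\lesssim_\gamma|I|^{-1/q'}\|\widehat{f\gamma_I}\|_q.
\end{equation}

\subsection{Lower estimates}

\begin{lemma}\label{l.lower}
Let $w$ be any weight and $1<q<\infty$.
\begin{enumerate}
\item[(i)] If $\Q$ is a countable family of intervals with $\sum_{I\in\Q,\,I\subset R}w(I)\le Kw(R)$ for all intervals $R$, then
$$\sum_{I\in\Q}w(I)[f]_{q,I}^q\lesssim K\|P(f)\|_{\L^q(w)}^q.$$
\item[(ii)] If $J\subset I$ are intervals, then $w(I)|J|/|I|\lesssim\|P(1_J)\|_{\L^{2,\infty}(w)}^2$.
\end{enumerate}
The implicit constants do not depend on $w$.
\end{lemma}

\begin{proof}
As $\phi$ is entire and nonzero, we can choose $|a|<1/2$ and $0<\epsilon<1/4$ such that $\gamma(u)=\phi(a-\epsilon u)$ satisfies $\gamma(0)\ne0$ and $|\gamma-\gamma(0)|\le|\gamma(0)|/4$ on $[-1,1]$. Put $t_I=|I|/\epsilon$ and $y_I=c_I+at_I$. Then $I\subset B(y_I,t_I)$ and
\begin{equation}\label{e.line}
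|P(f)(y_I,\eta,t_I)|=t_I^{-1}|\widehat{f\gamma_I}(\eta)|.
\end{equation}
Define a Borel measure $\nu$ on $X$ by
$$\int G\,d\nu=\sum_{I\in\Q}w(I)|I|\int_\R G(y_I,\eta,t_I)\,d\eta.$$
A tent $T$ meets the line associated with $I$ only if $I\subset I_T$, and then in a segment of length $(C_1+C_2)/t_I$. Thus $\nu(T)\lesssim Kw(I_T)$. By \eqref{e.sup},
\begin{equation}\label{e.nu}
\nu(\{|P(f)|>\lambda\})\lesssim K\mu^w(\s^w(P(f))>\lambda).
\end{equation}
By \eqref{e.window} and \eqref{e.line}, the sum in (i) is at most $C\int|P(f)|^q\,d\nu$. This proves (i).

For (ii), take $\Q=\{I\}$. By \eqref{e.line} and the choice of $\gamma$, we have $|P(1_J)(y_I,\eta,t_I)|>c|J|/|I|$ whenever $|\eta|\le1/|J|$. This segment has $\nu$-measure $2w(I)|I|/|J|$, and we apply \eqref{e.nu}.
\end{proof}

\subsection{Upper estimates}
The next proof uses a multi-frequency Calder\'on--Zygmund decomposition, an idea of Nazarov, Oberlin and Thiele \cite{not} which was brought to outer measure spaces in \cite{dpo}. As in \cite{dpf}, we decompose $f$ in frequency on each Calder\'on--Zygmund interval. Here the good part consists simply of the frequencies at which the local Fourier transform is large. No tents are selected beforehand, and no exponent is lost.

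\begin{lemma}\label{l.upper}
Let $2<q<\infty$. Let $\mathcal C$ be a nonempty family of dyadic subintervals of $Q\in\D$, and put $W=\bigcup_{I\in\mathcal C}W(I)$. Suppose $[f]_{q,R}\le\Lambda$ for every interval $R$ containing a member of $\mathcal C$. Then
$$\|P(f)1_W\|_{\L^q}^q\lesssim\Lambda^q|Q|.$$
\end{lemma}

\begin{proof}
\textit{Step 1: the intervals.} Let $\J$ consist of the maximal $J\in\D$ such that $3J$ contains no member of $\mathcal C$. For $J\in\J$ the interval $7J$ does contain a member, so $[f]_{q,J}\lesssim\Lambda$ by \eqref{e.sub}. In particular $7J$ meets $Q$. Hence the $J$ with $|J|\le|Q|$ have total length $O(|Q|)$, and there are $O(1)$ intervals of each larger length.

If $J,J'\in\J$ had $2J\cap2J'\ne\emptyset$ and $|J'|\le|J|/16$, then $7J'\subset3J$, which is impossible. So the intervals $2J$ have bounded overlap. If $I\in\mathcal C$ and $|J|\ge|I|$, then $I\cap3J=\emptyset$. It follows that
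\begin{equation}\label{e.dist}
|J|\le2t+2|x-y|\qquad\text{for }J\in\J,\ x\in2J,\ (y,\eta,t)\in W.
\end{equation}
Let $G=\R\setminus\bigcup_\J J$. If a dyadic $J$ meets $G$, then $3J$ contains a member of $\mathcal C$, so $|J|^{-1}|\int_Jf|\le[f]_{q,J}\lesssim\Lambda$. Thus $G\subset\overline Q$, and $|f|\lesssim\Lambda$ almost everywhere on $G$.

\textit{Step 2: the decomposition.} Fix $\lambda>0$. Put $A=2/(q-2)$ and $\theta_J=\max(1,|J|/|Q|)^A$, and define
$$\Xi_J=\{\zeta:|\widehat{f1_J}(\zeta)|>\lambda\theta_J|J|\},\qquad g_J=\psi_J\cdot\big(\widehat{f1_J}\,1_{\Xi_J}\big)^\vee,\qquad h_J=f1_J-g_J.$$
Both $g_J$ and $h_J$ are supported in $2J$. Write $f=g+h$, where $g=f1_{G\cap\{|f|>\lambda\}}+\sum_Jg_J$. By bounded overlap,
$$\|g\|_2^2\lesssim\Gamma(\lambda):=\int_{G\cap\{|f|>\lambda\}}|f|^2+\sum_J\int_{\Xi_J}|\widehat{f1_J}|^2.$$
By Fubini's theorem and \eqref{e.pp},
$$\int_0^\infty\lambda^{q-3}\Gamma(\lambda)\,d\lambda\lesssim\int_G|f|^q+\sum_J(\theta_J|J|)^{2-q}\|\widehat{f1_J}\|_q^q\lesssim\Lambda^q\Big(|Q|+\sum_J\theta_J^{2-q}|J|\Big)\lesssim\Lambda^q|Q|.$$
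In particular the decreasing function $\Gamma$ is finite. It now suffices to prove
\begin{equation}\label{e.bad}
\s(P(h)1_W)(T)\lesssim\lambda\qquad\text{for every tent }T.
\end{equation}
Indeed, \eqref{e.bad} and Proposition~\ref{p.dt} give $\mu(\s(P(f)1_W)>C\lambda)\lesssim\lambda^{-2}\Gamma(\lambda)$, and we integrate in $\lambda$.

\textit{Step 3: proof of \eqref{e.bad}.} Fix $T$, with frequency $\xi$ and $|I_T|=2s$. We have $h_J=\psi_J\cdot(\widehat{f1_J}1_{\R\setminus\Xi_J})^\vee$ as distributions. So for smooth $u$,
\begin{equation}\label{e.test}
\Big|\int h_Je^{-i\xi x}u\,dx\Big|\lesssim\lambda\theta_J|J|\,\|\widehat{\psi_Ju}\|_1\lesssim\lambda\theta_J|J|\sup_{2J}\big(|u|+|J||u'|\big).
\end{equation}
The last step uses $\|\widehat V\|_1\lesssim|J|^{-1/2}\|V\|_2+|J|^{1/2}\|V'\|_2$. Put $\alpha_J=|J|^{-1}\int h_Je^{-i\xi x}dx$ if $|J|\le|Q|$, and $\alpha_J=0$ otherwise. By \eqref{e.test}, the function
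$$h_0=f1_{G\cap\{|f|\le\lambda\}}+e^{i\xi x}\sum_J\alpha_J1_J$$
satisfies $\|h_0\|_\infty\lesssim\lambda$. Hence $\s(P(h_0))(T)\lesssim\lambda$ by Proposition~\ref{p.dt}.

Now let $(y,\eta,t)\in T\cap W$. Then
$$P(h-h_0)(y,\eta,t)=\sum_J\int\big(h_Je^{-i\xi x}-\alpha_J1_J\big)u\,dx,\qquad u(x)=e^{i\xi x}e^{i\eta(y-x)}\frac1t\phi\Big(\frac{y-x}t\Big).$$
Put $\rho(x)=1+|x-y|/t$. Since $t|\eta-\xi|\lesssim1$, we have $t|u|+t^2|u'|\lesssim_N\rho^{-N}$ for every $N$. If $|J|\le|Q|$, we may subtract $u(c_J)$ from $u$ before using \eqref{e.test}. If $|J|>|Q|$, then $|J|>t$ and we use \eqref{e.test} directly. In both cases the $J$th term is at most
$$C_N\lambda\theta_J\frac{|J|^2}{t^2}\sup_{2J}\rho^{-N}.$$
By \eqref{e.dist}, $|J|/t\le2\rho$ on $2J$. So the values of $\rho$ on $2J$ are comparable, and there
$$\theta_J\lesssim\rho^A,\qquad|J|/t\lesssim\min(|J|/t,t/|J|)\,\rho^2.$$
Taking $N\ge A+4$, we find $|P(h-h_0)|\lesssim\lambda e(y,t)$ on $T\cap W$, where
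$$e(y,t)=\sum_J\min\Big(\frac{|J|}t,\frac t{|J|}\Big)\int_J\frac1t\Big(1+\frac{|x-y|}t\Big)^{-2}dx\le2.$$
This bounds the supremum in the size. For the lacunary part it remains to show that $\int_0^s\int_{I_T}e\,dy\,dt/t\lesssim s$. For the points $x\in2I_T$ this follows by integrating first in $y$ and then in $t$. The points $x\notin2I_T$ contribute $O(t/s)$ to $e(y,t)$, which is also acceptable.
\end{proof}

\subsection{A tail estimate}
A version of the next lemma with $q>2$ in place of weak $L^2$ appears in \cite[Section 3]{dpo}. We need the endpoint for Theorem~\ref{t.end}.

\begin{lemma}\label{l.tail}
Let $f\in L^2$ vanish outside a closed set $Z$, and let $Y_m=\{(y,\eta,t):\dist(y,Z)\ge2^mt\}$. For $m\ge2$ and every $N$,
$$\|P(f)1_{Y_m}\|_{\L^{2,\infty}}\lesssim_N2^{-Nm}\|f\|_2.$$
\end{lemma}

\begin{proof}
We may assume $Z\ne\emptyset$ and $N\ge2$. By \eqref{e.sum} it is enough to prove the estimate for $Y=Y_m\setminus Y_{m+1}$. For fixed $y$, the scales $t$ occurring in $Y$ lie within a factor $2$ of each other. Hence $\s(F1_Y)(T)\lesssim\sup_Y|F|$ for all $F$ and $T$. It therefore suffices to show
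\begin{equation}\label{e.tailgoal}
\mu(Y\cap\{|P(f)|>\lambda\})\lesssim2^{-2Nm}\lambda^{-2}\|f\|_2^2.
\end{equation}

On $Y$, the value of $P(f)$ is unchanged if $\phi$ is replaced by $\widetilde\phi=(1-\psi(2^{-m}\cdot))\phi$. Every Schwartz seminorm of $\widetilde\phi$ is $O(2^{-Nm})$. Write $P(f)(y,\eta,t)=\<f,\phi_{y,\eta,t}\>$. The orthogonality relation for the windowed Fourier transform at scale $t$ gives
$$\<f,\widetilde\phi_{y,\eta,t}\>=\frac t{2\pi\|\phi\|_2^2}\iint P(f)(y',\eta',t)\,\<\phi_{y',\eta',t},\widetilde\phi_{y,\eta,t}\>\,dy'd\eta'.$$
Integration by parts bounds $t|\<\phi_{y',\eta',t},\widetilde\phi_{y,\eta,t}\>|$ by $C2^{-Nm}\rho^{-N-3}$, where $\rho=1+|y-y'|/t+t|\eta-\eta'|$. So if $(y,\eta,t)\in Y$ and $|P(f)(y,\eta,t)|>\lambda$, there are $j\ge0$ and $(y',\eta')$ with
$$\rho\le2^{j+1},\qquad|P(f)(y',\eta',t)|>c2^{N(m+j)}\lambda.$$
By Proposition~\ref{p.dt} and \eqref{e.sup}, for each $j$ these points $(y',\eta',t)$ are covered by tents with
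\begin{equation}\label{e.cover}
\sum_T|I_T|\lesssim2^{-2N(m+j)}\lambda^{-2}\|f\|_2^2.
\end{equation}
Fix one such $T$, with frequency $\xi$. The corresponding points $(y,\eta,t)\in Y$ satisfy $t|\eta-\xi|\lesssim2^j$, and they lie in boxes $W(I)$ with $I\subset2^{j+3}I_T$. Those in one box can be covered by $O(2^j)$ tents over $3I$. If $W(I)$ meets $Y$, then $|I|\sim2^{-m}\dist(x,Z)$ for all $x\in I$, so these intervals $I$ have bounded overlap. The points corresponding to $T$ thus have outer measure $O(2^{2j}|I_T|)$. Summing over $T$ and $j$ with \eqref{e.cover} proves \eqref{e.tailgoal}.
\end{proof}

\section{Proofs of Theorems~\ref{t.equiv} and \ref{t.end}}\label{s.equiv}

\subsection{The upper bound in Theorem~\ref{t.equiv}}
We prove \eqref{e.local}. The upper bound in \eqref{e.equiv} is the case $\Lambda=\infty$, $\Omega=\emptyset$. Assume that $H=\min(\M_qf,\Lambda)$ is in $L^q(w)$, and take $\Q$ from Lemma~\ref{l.corona}. Let $\mathcal C_Q$ consist of the $I\in\D$ with $\pi(I)=Q$ and $W(I)\not\subset\widehat\Omega$.

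If $I\in\mathcal C_Q$, the interior of $3I$ contains a point where $\M_qf\le\Lambda$. So for every interval $R\supset I$,
$$[f]_{q,R}\lesssim[f]_{q,3R}\le\inf_IH\lesssim\<H\>_Q^w.$$
Apply Lemma~\ref{l.glue} with the partition of $\Q$ into singletons, and then Lemma~\ref{l.upper}. This gives
$$\|P(f)1_{X\setminus\widehat\Omega}\|_{\L^q(w)}^q\lesssim\sum_Qw_Q\|P(f)1_{W_Q\setminus\widehat\Omega}\|_{\L^q}^q\lesssim\sum_Qw(Q)\big(\<H\>_Q^w\big)^q\lesssim\int H^qw.$$
The last step uses \eqref{e.sparse} and the dyadic maximal theorem for the measure $w$.

\begin{proof}[Proof of Corollary~\ref{c.local}]
The Hausdorff--Young inequality gives $\M_qf\le M_{q'}f$. Since $w\in\A_{p/q'}$, we have $w(\{M_{q'}f>\tau\})\lesssim\tau^{-p}\|f\|_{L^p(w)}^p$ for all $\tau>0$. The case $\tau=\Lambda$ is the first estimate. For the second, multiply by $\tau^{q-1}$, integrate over $(0,\Lambda)$ and use \eqref{e.local}.
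\end{proof}

\subsection{The lower bound in Theorem~\ref{t.equiv}}
Assume $\|P(f)\|_{\L^q(w)}<\infty$. Then every $[f]_{q,I}$ is finite, by Lemma~\ref{l.lower}. By \eqref{e.sub}, $\M_qf\lesssim\sup_{I\in\D}[f]_{q,3I}1_I$. By monotone convergence it suffices to estimate the maximum $G$ of finitely many of these functions.

Write $\Omega_k=\{G>2^k\}$ as a disjoint union of dyadic intervals $I$ with $[f]_{q,3I}>2^k$. Call a pair $(k,I)$ good if $w(I\cap\Omega_{k+1})\le w(I)/2$. For fixed $k$, the other intervals have total $w$-measure at most $2w(\Omega_{k+1})$. Hence the finite quantity $\Sigma=\sum_k2^{kq}w(\Omega_k)$ satisfies
$$\Sigma\le\sum_{(k,I)\text{ good}}w(I)[f]_{q,3I}^q+2^{1-q}\Sigma.$$
The sets $I\setminus\Omega_{k+1}$ are pairwise disjoint, and $w(3I)\lesssim w(I\setminus\Omega_{k+1})$ for good pairs. So Lemma~\ref{l.lower}(i) applies to the intervals $3I$, and $\|G\|_{L^q(w)}^q\sim\Sigma\lesssim\|P(f)\|_{\L^q(w)}^q$. \qed

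\subsection{The weak outer $L^2$ embedding}
We prove Theorem~\ref{t.end}. If the estimate holds, Lemma~\ref{l.lower}(ii) gives $w_I\lesssim w_J$ whenever $J\subset I$. Shrinking $J$ to a Lebesgue point shows that $w\in\A_1$.

Conversely, let $w\in\A_1$ and take $\Q$ from Lemma~\ref{l.corona} with $H=0$. For $k\in\Z$ let $\Q_k=\{Q\in\Q:2^{k-1}<w_Q\le2^k\}$. By Lemma~\ref{l.glue},
\begin{equation}\label{e.levels}
\|P(f)\|_{\L^{2,\infty}(w)}^2\lesssim\sum_k2^k\|P(f)1_{X_k}\|_{\L^{2,\infty}}^2.
\end{equation}
If $(y,\eta,t)\in X_k$ and $m\ge0$, then $Mw>c2^{k-m}$ on $B(y,2^mt)$, for a fixed $c>0$. Hence the closed sets $Z_j=\{Mw\le c2^j\}$ satisfy $\dist(y,Z_{k-m})\ge2^mt$ on $X_k$. Decompose
$$f=f1_{\R\setminus Z_{k-2}}+\sum_{m\ge2}f1_{Z_{k-m}\setminus Z_{k-m-1}}.$$
Use Proposition~\ref{p.dt} for the first term and Lemma~\ref{l.tail} for the others. By \eqref{e.sum},
$$\|P(f)1_{X_k}\|_{\L^{2,\infty}}^2\lesssim\sum_{m\ge1}4^{-m}\int_{\{Mw>c2^{k-m-1}\}}|f|^2.$$
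Insert this in \eqref{e.levels} and sum first in $k$. The result is $\|P(f)\|_{\L^{2,\infty}(w)}^2\lesssim\int|f|^2Mw\lesssim\int|f|^2w$. \qed

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

\subsection{Preliminary reductions}
Assume (c). Then $w\in\A_r$, and \eqref{e.Fr} extends by truncation to all $f\in L^r(I,w)$. Since $[f]_{q,I}\le[f]_{r,I}$,
$$\M_qf(x)\lesssim\sup_{I\ni x}\big(\<|f|^r\>_I^w\big)^{1/r}.$$
The maximal theorem for the measure $w$ gives (b), because $r<q$.

Assume (b). As $Mf\le\M_qf$ for $f\ge0$, we have $w\in\A_q$. Theorem~\ref{t.equiv} then gives \eqref{e.embed} for all $f\in L^q(w)$, and so (a) holds.

From now on assume (a). Lemma~\ref{l.lower}(i) for a single interval shows that $w\in\F_q\subset\A_q$. By \eqref{e.sparse}, the lemma then applies to every sparse family $\Q$, so
\begin{equation}\label{e.primal}
\sum_{J\in\Q}w(J)[f]_{q,J}^q\lesssim\|f\|_{L^q(w)}^q
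\end{equation}
for bounded, compactly supported $f$. Put $p=q'\in(1,2)$ and $v=w^{1-p}\in\A_p$. For $g\in L^2(J)$, Parseval's identity and H\"older's inequality give
$$\Big|\int_Jf\overline g\Big|\le|J|[f]_{q,J}[g]_{p,J}\le w(J)^{1/q}[f]_{q,J}\;v(J)^{1/p}[g]_{p,J}.$$
Summing over $J$ and using duality, we obtain from \eqref{e.primal}
\begin{equation}\label{e.dual}
\int\Big(\sum_{J\in\Q}1_J\Big)^p|g|^pv\lesssim\sum_{J\in\Q}v(J)[g]_{p,J}^p.
\end{equation}

\subsection{Structure of Proof}
For integers $n\ge0$ let $\kappa(n)$ be the least constant such that
$$\int_E|g|^pv\le\kappa(n)\,v(I)[g]_{p,I}^p$$
for all intervals $I$, all $g\in L^2(I)$, and all measurable $E\subset I$ with $|E|\le2^{-n}|I|$. The sequence $\kappa$ is nonincreasing. It is finite by \eqref{e.dual}, and $g=1$ shows that $\kappa(0)\ge1$. Splitting $E$ into two sets of equal measure gives
\begin{equation}\label{e.kdouble}
\kappa(n)\le2\kappa(n+1),\qquad\text{hence}\qquad\kappa(n)\ge2^{-n}.
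\end{equation}

\begin{proposition}\label{p.decay}
There is $\epsilon>0$ such that $\kappa(n)\lesssim2^{-\epsilon n}$.
\end{proposition}

Condition (c) will follow from this by interpolation. To prove the proposition we pass from $I$ to stopping intervals of $E$. These have many different lengths, and the passage costs the logarithm of the number of frequencies of $g$, which can be taken of order $n$. Estimate \eqref{e.dual} gains a factor $n^{-p}$. As $p>1$, this shows that $\kappa$ decays faster than any power. A quadratic recursion then makes the decay exponential.

Neither $\kappa$ nor the constants above change under affine changes of variable, or when $w$ is multiplied by a constant. In the next two subsections we therefore take $I=[0,1)$ and $v(I)=1$.

\subsection{Polynomials with few frequencies}
We group frequencies into dyadic blocks, as in the Rademacher--Menshov argument. However, each frequency interval is enclosed in a single block rather than split into several. This keeps the loss to one power of the logarithm, which is essential.

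\begin{lemma}\label{l.few}
Let $g=\sum_kc_ke^{2\pi ikx}$ have at most $2^L$ nonzero coefficients, where $L\ge1$ is an integer. Let $\Q$ be a sparse family of dyadic subintervals of $I$ whose union has measure at most $2^{-n}$. Then
$$\sum_{J\in\Q}v(J)[g]_{p,J}^p\lesssim L\,\kappa(n)\sum_k|c_k|^p.$$
\end{lemma}

\begin{proof}
List the frequencies of $g$ as $k_0<k_1<\cdots$. For $0\le l\le L$ and $i\ge0$ define the block
$$B_{l,i}=\{k_j:i2^l\le j<(i+2)2^l\}.$$
Each frequency belongs to at most $2(L+1)$ blocks. For a block $B$ let $g_B=\sum_{k\in B}c_ke^{2\pi ikx}$.

Choose a Schwartz function $\gamma$ with no zeros in $[-1,1]$ and with $\widehat\gamma$ supported in $(-1,1)$. Fix $J$, and partition $\R$ into half-open intervals $\omega$ of length $1/|J|$. For $\zeta\in\omega$, only the frequencies with $2\pi k\in3\omega$ contribute to $\widehat{g\gamma_J}(\zeta)$. If there are any, their number lies in $(2^{l-1},2^l]$ for some $0\le l\le L$. They are consecutive in the list, so they lie in one block $B(\omega)=B_{l,i}$. Thus $\widehat{g\gamma_J}=\widehat{g_{B(\omega)}\gamma_J}$ on $\omega$.

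The block $B_{l,i}$ has at most $2^{l+1}$ elements, and each point lies in three of the intervals $3\omega$. So each block is assigned to at most $12$ intervals $\omega$. By \eqref{e.window},
\begin{equation}\label{e.blocks}
[g]_{p,J}^p\lesssim|J|^{1-p}\sum_\omega\int_\omega|\widehat{g\gamma_J}|^p\lesssim\sum_B\Big(\frac1{|J|}\int|g_B\gamma_J|\Big)^p.
\end{equation}

Put $U_m=\bigcup_{J\in\Q}2^mJ$ for $m\ge0$. For every $N$ and $J\in\Q$,
$$\frac1{|J|}\int|g_B\gamma_J|\lesssim_N\sum_{m\ge0}2^{-Nm}\inf_JM(g_B1_{U_m}).$$
We have $U_m\subset2^mI$ and $|U_m|\le2^{m-n}$. So $U_m$ is a union of $O(4^m)$ sets of measure at most $2^{-n}$, each contained in an integer translate $I'$ of $I$ which meets $2^mI$. By doubling, $v(I')\le C^{m+1}$. By periodicity, $[g_B]_{p,I'}^p=\sum_{k\in B}|c_k|^p$. Now \eqref{e.sparse}, the boundedness of $M$ on $L^p(v)$ and the definition of $\kappa$ give
$$\sum_{J\in\Q}v(J)\inf_JM(g_B1_{U_m})^p\lesssim\int_{U_m}|g_B|^pv\lesssim(4C)^m\kappa(n)\sum_{k\in B}|c_k|^p.$$
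For $N$ large we can sum in $m$ by Minkowski's inequality. Summing over $B$ in \eqref{e.blocks} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p.decay}}
Let $n\ge2$ be even and $E\subset I$ with $|E|\le2^{-n}$. Let $g=\sum_kc_ke^{2\pi ikx}$ with $\sum_k|c_k|^p=1$. We first show that if $v\le2^{2n}$ on $E$, then
\begin{equation}\label{e.tau}
\int_E|g|^pv\lesssim\tau(n):=\min\big(n^{1-p}\kappa(n/2),\ n\,\kappa(n/2)^2\big).
\end{equation}

Put $L=\lceil6n/(2-p)\rceil$. Write $g=g_0+g_1$, where $g_0$ consists of the terms with $|c_k|^p>2^{-L}$. Then $\|g_1\|_{L^2(I)}^2\le2^{-L(2-p)/p}$, and by \eqref{e.kdouble}
$$\int_E|g_1|^pv\le2^{2n}2^{-L(2-p)/2}\le2^{-n}\lesssim\tau(n).$$

The polynomial $g_0$ has at most $2^L$ terms. For $j\ge0$ let $\J_j$ consist of the maximal dyadic $J\subset I$ with $|E\cap J|>2^{j-n}|J|$, and let $\Omega_j$ be their union. Then $|\Omega_j|\le2^{-j}$, and $\Omega_j$ contains almost all of $E$ when $j<n$. For $J\in\J_j$,
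$$2^{j-n}|J|<|E\cap J|\le2^{j+1-n}|J|,\qquad|J\cap\Omega_{j+2}|\le|J|/2.$$
So the families $\J_j$ are disjoint, and the sets $J\setminus\Omega_{j+2}$ show that $\Q=\bigcup_{n/2\le j<n}\J_j$ is sparse. Lemma~\ref{l.few} gives
\begin{equation}\label{e.stop}
\sum_{J\in\Q}v(J)[g_0]_{p,J}^p\lesssim n\,\kappa(n/2).
\end{equation}
We use \eqref{e.stop} twice. Almost every point of $E$ lies in $n/2$ intervals of $\Q$, so \eqref{e.dual} yields
$$\int_E|g_0|^pv\lesssim n^{1-p}\kappa(n/2).$$
Next, $|E\cap J|\le2^{1-n/2}|J|$ for $J\in\J_{n/2}$. The definition of $\kappa$ and \eqref{e.kdouble} give
$$\int_E|g_0|^pv\le\kappa(n/2-1)\sum_{J\in\J_{n/2}}v(J)[g_0]_{p,J}^p\lesssim n\,\kappa(n/2)^2.$$
This proves \eqref{e.tau}.

A general $E$ with $|E|\le2^{-n}$ is, up to a null set, the union of $E\cap\{v\le2^{2n}\}$ and the sets $E\cap\{2^{2^in}<v\le2^{2^{i+1}n}\}$, $i\ge1$. The $i$th set has measure at most $2^{-2^in}$, since $v(I)=1$. Applying \eqref{e.tau} to each piece gives $\kappa(n)\lesssim\sum_{i\ge0}\tau(2^in)$. In terms of $a_j=\kappa(2^j)$, this reads
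\begin{equation}\label{e.rec}
a_{j+1}\le C\sum_{i\ge j}\min\big(2^{(1-p)i}a_i,\ 2^ia_i^2\big).
\end{equation}
The first entry of the minimum gives $a_{j+1}\lesssim2^{(1-p)j}a_j$. So $a_{j+1}\le a_j/4$ for large $j$, and $2^ja_j\to0$. The second entry then gives $a_{j+1}\le2C2^ja_j^2$ for large $j$. Thus $u_j=4C2^ja_j$ tends to zero and eventually satisfies $u_{j+1}\le u_j^2$. It follows that $a_j\lesssim2^{-\epsilon2^j}$ for some $\epsilon>0$. Since $\kappa$ is monotone, the proposition follows after halving $\epsilon$. \qed

\subsection{Conclusion of the proof}
Let $I$ be any interval, $E\subset I$ and $|f|\le1_E$. For a trigonometric polynomial $g$ on $I$ with $[g]_{p,I}\le1$, Proposition~\ref{p.decay} gives
$$\frac1{|I|}\Big|\int_Ef\overline g\Big|\lesssim\frac{w(E)^{1/q}v(I)^{1/p}}{|I|}\Big(\frac{|E|}{|I|}\Big)^{\epsilon/p}.$$
Since $w\in\A_q$, we have $w(I)^{1/q}v(I)^{1/p}\lesssim|I|$ and $(|E|/|I|)^q\lesssim w(E)/w(I)$. Taking the supremum over $g$ shows that
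$$[f]_{q,I}\lesssim\big(w(E)/w(I)\big)^{1/s_0}\qquad\text{for some }1<s_0<q.$$
Fix $s\in(s_0,q)$. If $\<|f|^s\>_I^w=1$, we split $f$ into dyadic level sets and obtain
$$[f]_{q,I}\lesssim1+\sum_{k\ge0}2^k2^{-ks/s_0}\lesssim1.$$
So the Fourier coefficient map is bounded from $L^s(I,w/w(I))$ to $\ell^q$, uniformly in $I$. It is also bounded from $L^\infty$ to $\ell^2$. Since $s<q$, there is $\vartheta\in(0,1)$ with
$$\frac{1-\vartheta}s=\frac{1-\vartheta}q+\frac\vartheta2=:\frac1r.$$
Then $2<r<q$, and the Riesz--Thorin theorem gives $w\in\F_r$. This proves (c) and completes the proof of Theorem~\ref{t.main}. \qed

\subsection{Proof of Corollary~\ref{c.scale}}
If $w\in\A_{q-1}$, then $w\in\A_{r-1}$ for some $2<r<q$. So both inclusions follow from \eqref{e.incl} and Theorem~\ref{t.main}.

For (i), recall that $|x|^a\in\A_{q-1}$ when $-1<a<q-2$. Conversely, a weight $|x|^a$ must have $a>-1$. If it lies in $\F_r$ with $r<q$, test \eqref{e.Fr} on $I=(0,1)$ and $f=1_{(0,\delta)}$. This gives $\delta^{r-1}\lesssim\delta^{a+1}$ as $\delta\to0$, so $a\le r-2<q-2$.

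For (ii), fix $r$ with $\max(2,s)<r<q$. We construct $w\in\F_r\setminus\A_s$. We use a Cantor set whose digits form a $\Lambda(r)$ set, as {\L}aba and Wang \cite{lw} do for Fourier restriction. By Bourgain's theorem \cite{bourgain}, for every large $N$ there is $D\subset\{1,\dots,N-2\}$ with $\#D\sim N^{2/r}$ and
\begin{equation}\label{e.bourgain}
\Big\|\sum_{d\in D}a_de^{-2\pi idu}\Big\|_{L^r(0,1)}\lesssim\|a\|_{\ell^2}\le(\#D)^{\frac12-\frac1r}\|a\|_{\ell^r},
\end{equation}
with constants depending only on $r$. Put $\theta=\#D/N\sim N^{2/r-1}$. Let $K_n$ be the set of $x\in[0,1)$ whose first $n$ digits in base $N$ belong to $D$, so that $|K_n|=\theta^n$. Define
$$w=\theta^{(s-1)n}\ \text{ on }K_n\setminus K_{n+1}\quad(n\ge0),\qquad w=1\ \text{ elsewhere}.$$
Then $\int_0^1w^{-1/(s-1)}=\infty$, so $w\notin\A_s$.

Write $[f]=[f]_{r,[0,1)}$, and let $\Gamma_n$ be the best constant in $[f]\le\Gamma_n\|f\|_r$ for $f$ supported in $K_n$. Then $\Gamma_0\le1$. Let $f$ be supported in $K_{n+1}$. For $d\in D$, the function $f_d(x)=f((d+x)/N)$ on $[0,1)$ is supported in $K_n$. For $k\in\Z$ and $0\le u<1$,
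$$\widehat f(2\pi N(k+u))=\frac1N\sum_{j\ge0}\frac{(-2\pi iu)^j}{j!}\sum_{d\in D}e^{-2\pi idu}\int_0^1x^jf_d(x)e^{-2\pi ikx}\,dx.$$
On $[0,1)$ the function $x^j$ is an average of indicators of intervals. So $[x^jf_d]\lesssim[f_d]$ uniformly in $j$, by M.~Riesz's theorem. Now \eqref{e.pp} and \eqref{e.bourgain} give
$$[f]\lesssim N^{\frac1r-1}(\#D)^{\frac12-\frac1r}\Big(\sum_d[f_d]^r\Big)^{1/r}\le N^{\frac2r-1}(\#D)^{\frac12-\frac1r}\,\Gamma_n\|f\|_r\sim\theta^{1/r'}\Gamma_n\|f\|_r.$$
Hence $\Gamma_n\le(C_r\theta^{1/r'})^n$, with $C_r$ independent of $N$. Splitting a general $f$ along the sets $K_n\setminus K_{n+1}$, we get
$$[f]\le\sum_{n\ge0}\big(C_r\theta^{(r-s)/r}\big)^n\,\|f1_{[0,1)}\|_{L^r(w)}.$$
Fix $N$ so large that the series converges. Since $w\le1$, this proves \eqref{e.Fr} for $[0,1)$.

On an $N$-adic interval $J$ of length at most $1$, the weight is either constant or a multiple of a rescaled copy of $w|_{[0,1)}$. So \eqref{e.Fr} holds uniformly for these intervals. Moreover $w_J\sim\theta^{(s-1)m(J)}$, where $m(J)$ is the largest $m$ with $J\subset K_m$, and $m(J)=0$ outside $[0,1)$. Because $0,N-1\notin D$, the values of $m$ on adjacent $N$-adic intervals of equal length differ by at most one. Such intervals thus have comparable $w$-measure. Any $I$ with $|I|\le1$ is covered by two of them of length less than $N|I|$, and \eqref{e.Fr} for $I$ follows from \eqref{e.pp}.

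Finally let $|I|>1$. Treat $f1_{I\cap[0,1)}$ by the case already proved, and $f1_{I\setminus[0,1)}$ by the Hausdorff--Young and H\"older inequalities. This gives $\|\widehat{f1_I}\|_r\lesssim|I|^{1/r'-1/r}\|f1_I\|_{L^r(w)}$, which implies \eqref{e.Fr} because $w(I)\le|I|$. Hence $w\in\F_r\subset\W_q$. \qed

\end{document}
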